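\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\BC{\mathbb C}\def\BP{\mathbb P}\def\BQ{\mathbb Q}\def\BZ{\mathbb Z}
\def\BA{\mathbb A}\def\BH{\mathbb H}
\def\cB{{\mathcal B}}\def\cH{{\mathcal H}}\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}\def\cK{{\mathcal K}}\def\cF{{\mathcal F}}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}\def\fp{{\mathfrak p}}\def\ft{{\mathfrak t}}
\def\fu{{\mathfrak u}}\def\fz{{\mathfrak z}}
\def\DB{\underline{\Omega}}
\def\ot{\otimes}\def\op{\oplus}\def\ra{\rightarrow}
\def\La#1{\Lambda^{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Du Bois complexes of Schubert and spherical varieties]{On the Du Bois complexes of Schubert varieties and spherical varieties}
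\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for Schubert varieties of any Lie type, and for the affine cones over them, the $q$-th cohomology sheaf of the $p$-th Du Bois complex is zero whenever $q\geq p\geq 1$. In particular these varieties are pre-$1$-Du Bois. We deduce that finitely generated projective modules over their homogeneous coordinate rings, and over generic, symmetric and skew-symmetric determinantal rings, are stably free, and that these rings have no negative $K$-theory. For an arbitrary spherical variety we prove the vanishing for $q>p$. Both ranges are optimal, and both fail for quotients of vector spaces by reductive groups.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a complex algebraic variety and let $\DB^p_X$ denote its $p$-th {\it Du Bois complex} \cite{DB}. If $X$ is smooth this is the sheaf of $p$-forms. In general it is a complex with coherent cohomology sheaves $\cH^q(\DB^p_X)$, which are zero for $p+q>\dim X$. There has been much recent work on the problem of deciding which of the remaining sheaves can be nonzero, see \cite{MOPW,JKSY,SVV,PoS,KPR}. Following \cite{SVV}, one says $X$ is {\it pre-$k$-Du Bois} if $\cH^q(\DB^p_X)=0$ for all $q>0$ and $p\leq k$.

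For toric varieties and finite quotient singularities all the higher cohomology sheaves are zero \cite{DB,GNPP}. The singular varieties of representation theory behave differently, and little is known about them when the singularities are not isolated. The strongest result is due to Kim, Perlman and Raychaudhury \cite{KPR}. They show that generic determinantal varieties are pre-$2$-Du Bois and usually not pre-$3$-Du Bois, and that their {\it intersection} Du Bois complexes have no cohomology for $q>p$. For the Du Bois complexes themselves most of the table of sheaves $\cH^q(\DB^p_X)$ is left undetermined there.

The part $q\geq p$ of the table is of special interest. By work of Corti\~nas, Haesemeyer and Weibel \cite{CHW}, it is the obstruction to the homotopy invariance of $K_0$ and the negative $K$-groups. In this paper we determine this part for all Schubert varieties.

\begin{theorem}\label{schubthm}
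Let $X\subset G/P$ be a union of Schubert varieties and let $L$ be a line bundle on $G/P$.
\begin{enumerate}
\item $\cH^q(\DB^p_X)=0$ for all $q\geq \max(p,1)$. In particular $X$ is pre-$1$-Du Bois.
\item If $L$ is nef, then $\BH^q(X,\DB^p_X\ot L)=0$ for all $q>p$. If $L$ is ample, this holds for all $q\geq\max(p,1)$.
\item If $L$ is ample and $\hat X\subset H^0(G/P,L)^*$ is the affine cone over $X$, then $\cH^q(\DB^p_{\hat X})=0$ for all $q\geq\max(p,1)$.
\end{enumerate}
\end{theorem}

Theorem \ref{schubthm} is proved in \S\ref{schubsect}. For $X=G/P$, the vanishing for nef $L$ is a theorem of Broer \cite{Br97}.

For spherical varieties we have:

\begin{theorem}\label{sphthm}
Let a connected reductive group $G$ act on a variety $X$ with finitely many orbits, all of them spherical.
\begin{enumerate}
\item $\cH^q(\DB^p_X)=0$ for all $q>p$.
\item If $X$ is projective and $L$ is ample, then $\BH^q(X,\DB^p_X\ot L)=0$ for all $q>p$.
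\item If $X$ is a closed $G$-stable subvariety of a smooth spherical $G$-variety, then $\cH^q(\DB^p_X)=0$ for all $q\geq\max(p,1)$.
\end{enumerate}
\end{theorem}

Theorem \ref{sphthm} is proved in \S\ref{sphsect}. Part (2) extends to singular spherical varieties a theorem that Brion \cite{Bri} proved for smooth log homogeneous varieties. Part (3) applies to the varieties of generic, symmetric and skew-symmetric matrices of bounded rank.

Gubeladze \cite{Gub} proved Anderson's conjecture that finitely generated projective modules over normal toric rings are free. Our results give the stable form of this statement for Schubert and determinantal rings. Recall that a ring $R$ is {\it $K_m$-regular} if $K_m(R)\ra K_m(R[t_1,\ldots,t_r])$ is an isomorphism for all $r$.

\begin{theorem}\label{kthm}
Let $R$ be the coordinate ring of one of the following:
\begin{enumerate}
\item the affine cone over a union of Schubert varieties in $G/P$,
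\item an affine open subset of such a union,
\item a closed $G$-stable subvariety of a smooth affine spherical $G$-variety.
\end{enumerate}
Then $R$ is $K_m$-regular for all $m\leq 0$. If moreover $R$ is positively graded with $R_0=\BC$, then $K_0(R)=\BZ$ and $K_m(R)=0$ for $m<0$. Thus in this case every finitely generated projective $R$-module is stably free.

The assertions for $m<0$ hold for the coordinate ring of any affine spherical variety.
\end{theorem}

Theorem \ref{kthm} is proved in \S\ref{ksect}. Our method does not decide whether the projective modules are free. In \S\ref{ksect} we also give examples showing that the ranges in Theorems \ref{schubthm}(1) and \ref{sphthm}(1) cannot be enlarged, and that there is no analogous theorem for rings of invariants.

In brief, we cut each variety into orbits and desingularize the orbit closures. The logarithmic forms on each desingularization are the terms of a Koszul complex, and we use the geometric technique of Kempf and Weyman \cite{Wey} in reverse: the acyclicity of the Koszul complex bounds the cohomology of its terms. This use of the technique goes back to \cite{Br97,Bri}, and for spherical orbits our argument is a relative version of Brion's. For Schubert cells the Lie algebra does not generate the logarithmic tangent bundle and that argument breaks down. There we use the Killing form to exchange the Koszul complex for a second one, which computes the Hodge filtration of a $\mathcal D$-module.

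\subsection*{Notation}
Varieties are reduced separated schemes of finite type over $\BC$ and may be reducible. German letters denote Lie algebras. When discussing Schubert varieties, $G$ is semi-simple and simply connected, $B\subset P$ are a Borel and a parabolic subgroup, $\ft$ is the Cartan algebra and $\cB=G/B$. We identify $\fg$ with $\fg^*$ by the Killing form. For $x\in\cB$ we write $\fb_x$ for the Lie algebra of its stabilizer and $\fn_x=\fb_x^\perp$ for the nilradical, so $T_x\cB=\fg/\fb_x$ and $T^*_x\cB=\fn_x$. The line bundles $L_\lambda$ on $\cB$ are indexed so that $L_\lambda$ is nef when $\lambda$ is dominant. Thus $\omega_{\cB}=L_{-2\rho}$, where $\rho$ is half the sum of the positive roots.

For a simple normal crossing divisor $D$ on a smooth variety $Y$ we write
$$T_{Y,D}=T_Y(-\log D),\qquad \Omega^p_{Y,D}=\Omega^p_Y(\log D)\ot\cO_Y(-D).$$
For a closed subvariety $X\subset W$, the complex $\DB^p_{W,X}$ is defined by the triangle
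\begin{equation}\label{triangle}
\DB^p_{W,X}\ra\DB^p_W\ra\DB^p_X\xrightarrow{+1}.
\end{equation}

\section{Method of proof}

\subsection{Reduction to logarithmic forms}
We use the following standard description of the Du Bois complexes of a pair, see \cite{DB} and \cite[\S 7.3]{PS}.

\begin{theorem}\label{dbthm}
Let $X\subset W$ be a closed subvariety. Let $\pi:Y\ra W$ be a proper map from a smooth variety which is an isomorphism over $W\setminus X$, and suppose $D=\pi^{-1}(X)_{\rm red}$ is a simple normal crossing divisor. Then $\DB^p_{W,X}\simeq R\pi_*\Omega^p_{Y,D}$.
\end{theorem}

Let $O\subset W$ be smooth and locally closed. A {\it logarithmic model} of $O$ is a triple $(Y,D,\pi)$, where $Y$ is smooth, $D\subset Y$ is a simple normal crossing divisor, $\pi:Y\ra \overline O$ is proper, $\pi^{-1}(O)=Y\setminus D$, and $\pi$ is an isomorphism over $O$.

\begin{lemma}\label{stratlem}
Let $X=W_0\subset W_1\subset\cdots\subset W_m=W$ be closed subvarieties, where $X$ may be empty, and let $(Y_i,D_i,\pi_i)$ be a logarithmic model of $W_i\setminus W_{i-1}$. Then $\DB^p_{W,X}$ is an iterated extension of the complexes $R\pi_{i*}\Omega^p_{Y_i,D_i}$.
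\end{lemma}
\begin{proof}
There are triangles $\DB^p_{W_i,W_{i-1}}\ra\DB^p_{W_i,X}\ra\DB^p_{W_{i-1},X}\xrightarrow{+1}$. Apply Theorem \ref{dbthm} to their first terms.
\end{proof}

We say a variety $X$ has {\it property} (V) if $\cO_X\ra\cH^0(\DB^0_X)$ is an isomorphism and $\cH^q(\DB^p_X)=0$ for all $q\geq\max(p,1)$. Smooth varieties have property (V). The next lemma is how we pass from $q>p$ to $q\geq p$. Note that it uses the strata lying {\it outside} of $X$.

\begin{lemma}\label{amblem}
Let $X\subset W$ be a closed subvariety. If $W$ has property {\rm (V)} and $\cH^q(\DB^p_{W,X})=0$ for all $q>p$, then $X$ has property {\rm (V)}.
\end{lemma}
\begin{proof}
By \eqref{triangle}, the map $\cH^q(\DB^p_W)\ra\cH^q(\DB^p_X)$ is surjective for $q\geq p$. This gives the vanishing. For $p=q=0$ it shows that $\cO_X\ra\cH^0(\DB^0_X)$ is surjective, and this map is injective because $X$ is reduced.
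\end{proof}

\subsection{Koszul complexes}
To a map of vector bundles $\phi:A\ra E$ on $Y$ and an integer $k\geq 0$ we associate the Koszul complex
$$
\cK_k(\phi):\qquad \La kE^*\ra\La{k-1}E^*\ot A^*\ra\cdots\ra E^*\ot S^{k-1}A^*\ra S^kA^*,
$$
placed in degrees $-k,\ldots,0$. If $\phi$ is surjective, $\cK_k(\phi)$ is a resolution of $S^k(\ker\phi)^*$.

\begin{lemma}\label{koslem}
Let $\fa$ be a finite dimensional vector space, let $\phi:\fa\ot\cO_Y\ra E$ be a map of vector bundles, and let $\Phi^\bullet$ be a cohomological functor on $D^b({\rm Coh}\,Y)$. If $\Phi^i(\cK_k(\phi))=0$ for all $i>0$ and $k\geq 0$, then $\Phi^q(\La pE^*)=0$ for all $q>p$.
\end{lemma}
\begin{proof}
We use induction on $p$. Let $\cK'\subset\cK_p(\phi)$ be the subcomplex of terms of degree greater than $-p$. It is an iterated extension of direct sums of the $\La jE^*[j]$ with $j<p$, so $\Phi^i(\cK')=0$ for $i>0$. The exact sequence
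$$\Phi^i(\cK_p(\phi))\ra\Phi^{i+p}(\La pE^*)\ra\Phi^{i+1}(\cK')$$
gives the result.
\end{proof}

\begin{lemma}\label{elimlem}
Let $A'\subset A$ be a subbundle that $\phi$ maps isomorphically onto a subbundle of $E$, and let $\bar\phi:A/A'\ra E/\phi(A')$ be the induced map. Then the inclusion $\cK_k(\bar\phi)\ra\cK_k(\phi)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The statement is local, so we may choose a complement $E''$ to $\phi(A')$. Then $A=A'\op\phi^{-1}(E'')$ and $\phi\simeq{\rm Id}_{A'}\op\bar\phi$. Hence $\cK_k(\phi)=\bigoplus_j\cK_j({\rm Id}_{A'})\ot\cK_{k-j}(\bar\phi)$, and $\cK_j({\rm Id}_{A'})$ is locally split exact for $j>0$.
\end{proof}

We will always apply Lemma \ref{koslem} with $E=T_{Y,D}$, so that $\La pE^*\ot\cO_Y(-D)=\Omega^p_{Y,D}$.

\section{Desingularizations of the orbit closures}\label{desingsect}
The orbits, their logarithmic models, and the spaces $\fa$ of vector fields that we use are as follows:
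$$\begin{array}{c|c|c|c}
O & Y & \fa & \fa\ot\cO_Y\ra T_{Y,D}\\
\hline
\text{spherical $G$-orbit} & \text{toroidal resolution} & \fg & \text{surjective}\\
\text{Schubert cell} & \text{Bott--Samelson variety} & \fn & \text{not surjective in general}
\end{array}$$

\subsection{Spherical orbits}\label{torsect}
Let $O$ be a spherical orbit in a $G$-variety. The normalization of $\overline O$ is a spherical variety, so it has a $G$-equivariant resolution $Y$ which is toroidal \cite[\S 29]{Tim}. On a smooth toroidal variety the complement $D$ of the open orbit is a simple normal crossing divisor, and the action map $\fg\ot\cO_Y\ra T_{Y,D}$ is surjective, see \cite[\S 2]{BB} and \cite[\S 30]{Tim}. The orbits in $D$ have dimension less than $\dim O$, so none of them maps to $O$. Thus we obtain a logarithmic model of $O$.

\subsection{Schubert cells}\label{bssect}
For a simple reflection $s$ with minimal parabolic $P_s$, let $Y_s=\cB\times_{G/P_s}\cB$ and let $\Delta\subset Y_s$ be the diagonal, which is a smooth divisor. Given a reduced expression $w=s_1\cdots s_n$, the Bott--Samelson variety is
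$$
Y=\{(x_0,\ldots,x_n)\in\cB^{n+1}\mid x_0=B/B,\ (x_{i-1},x_i)\in Y_{s_i}\text{ for }1\leq i\leq n\}.
$$
It is a tower of $\BP^1$-bundles with sections. The $i$-th step is a base change of the first projection $Y_{s_i}\ra\cB$ with its section $\Delta$. Let $D_i=\{x_{i-1}=x_i\}$, let $D=\sum D_i$, and let $\pi:Y\ra\cB$ be the projection to $x_n$. Then $(Y,D,\pi)$ is a logarithmic model of the cell $BwB/B$, and by \cite[Prop. 2.2.2]{BK}
\begin{equation}\label{canon}
\omega_Y\simeq\cO_Y(-D)\ot\pi^*L_{-\rho}.
\end{equation}
If $w$ is the shortest element of its coset modulo the Weyl group of $P$, then composing $\pi$ with $\cB\ra G/P$ gives a logarithmic model $(Y,D,\pi_P)$ of $BwP/P$.

\section{Case of spherical orbits}\label{sphsect}

\begin{proposition}\label{sphprop}
Let $(Y,D,\pi)$ be the model of a spherical orbit $O$ from \S\ref{torsect}. Then $R^q\pi_*\Omega^p_{Y,D}=0$ for $q>p$. If $\overline O$ is projective and $L$ is ample on $\overline O$, then $H^q(Y,\Omega^p_{Y,D}\ot\pi^*L)=0$ for $q>p$.
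\end{proposition}
\begin{proof}
Let $\phi:\fg\ot\cO_Y\ra T_{Y,D}$ be the action map and let $A$ be its kernel. Let $Z\subset Y\times\fg$ be the total space of $A$, with projection $r:Z\ra Y$. Since $\det A^*\simeq\det T_{Y,D}\simeq\omega_Y^{-1}(-D)$, we have
$$\omega_Z\simeq r^*(\omega_Y\ot\det A^*)\simeq r^*\cO_Y(-D).$$
As $\phi$ is surjective, it follows that
\begin{equation}\label{omegaz}
r_*\omega_Z\simeq\bigoplus_{k\geq 0}S^kA^*\ot\cO_Y(-D)\simeq\bigoplus_{k\geq 0}\cK_k(\phi)\ot\cO_Y(-D).
\end{equation}

The map $f:Z\ra\overline O\times\fg$ is proper and it embeds the dense open set $r^{-1}(O)$. So $R^if_*\omega_Z=0$ for $i>0$ by the Grauert--Riemenschneider theorem. Both $r$ and $\overline O\times\fg\ra\overline O$ are affine, so \eqref{omegaz} gives $R^i\pi_*(\cK_k(\phi)\ot\cO_Y(-D))=0$ for $i>0$. The first assertion follows from Lemma \ref{koslem}.

Now suppose $\overline O$ is projective. Then $g:Z\ra\fg$ is proper. The bundle $r^*\pi^*L$ is $g$-nef and $g$-big, because it is the pullback of a relatively ample bundle by the birational map $Z\ra f(Z)$. By the relative Kawamata--Viehweg theorem \cite[Thm. 1-2-3]{KMM}, and since $\fg$ is affine, $H^i(Z,\omega_Z\ot r^*\pi^*L)=0$ for $i>0$. We conclude by \eqref{omegaz} and Lemma \ref{koslem} as before.
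\end{proof}

\begin{proof}[Proof of Theorem \ref{sphthm}]
Filter $X$ by closed subvarieties whose successive differences are orbits. Parts (1) and (2) follow from Lemma \ref{stratlem} and Proposition \ref{sphprop}. For (3), let $W$ be the smooth spherical variety containing $X$. The same argument applied to the orbits in $W\setminus X$ gives $\cH^q(\DB^p_{W,X})=0$ for $q>p$. So $X$ has property (V) by Lemma \ref{amblem}.
\end{proof}

\section{Case of Schubert cells}\label{cellsect}
In this section $(Y,D,\pi)$ is the Bott--Samelson model of \S\ref{bssect}. We will prove:

\begin{proposition}\label{cellprop}
For all $q>p$ and all dominant weights $\lambda$,
$$R^q\pi_*\Omega^p_{Y,D}=0\qquad\text{and}\qquad H^q(Y,\Omega^p_{Y,D}\ot\pi^*L_\lambda)=0.$$
\end{proposition}

The main point is that $T_{Y,D}$ and its dual are quotients of the same bundle, by two different parts of the same map. The zero scheme of this map is an iterated fiber product of pieces of the Steinberg variety. Such products, and their relation to the Hodge modules of Schubert cells, appear in the work of Tanisaki \cite{Tan} and of Bezrukavnikov and Riche \cite{BR}.

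\subsection{A calculation in rank one}
On $Y_s$ let $\fn'\subset\fb'$ and $\fn''\subset\fb''$ be the subbundles of $\fg\ot\cO$ attached to the first and second point, and let $\fp$ be the bundle of stabilizers of their common image in $G/P_s$. Let $\cP\subset\fp$ be the subsheaf of sections whose values along $\Delta$ lie in $\fb''$. Then $\cP/\fb''=(\fp/\fb'')(-\Delta)$ is the relative logarithmic tangent bundle of the first projection.

\begin{lemma}\label{sl2lem}
The action map $\fg\ot\cO\ra T_{Y_s,\Delta}$ is surjective, so its transpose identifies $\Omega^1_{Y_s}(\log\Delta)$ with a subbundle $\cM\subset\fg\ot\cO$. The pullbacks of $\Omega^1_{\cB}$ by the two projections are the subbundles $\fn',\fn''\subset\cM$. Moreover $\cM\subset\cP$, and $\cM/\fn''\ra\cP/\fb''$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $e,h,f$ be the $\mathfrak{sl}_2$-triple of the simple root $\alpha$ of $s$. Write ${\rm Lie}(P_s)=\fu\op\fz\op\langle e,h,f\rangle$, where $\fu$ is the nilradical and $\fz=\ker\alpha\subset\ft$. We have $Y_s=G\times^B(P_s/B)$ and all the sheaves are $G$-equivariant. So it is enough to compute along the line $z\mapsto(B,\exp(zf)B)$, which meets both orbits and on which $\Delta$ is given by $z=0$. Set $m=h+zf$. Since $\exp(zf)$ takes $e$ to $e-zm$ and $h$ to $h+2zf$, we have
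\begin{align*}
\fn'&=\fu\op\langle e\rangle, & \fb'&=\fu\op\fz\op\langle e,\,h\rangle,\\
\fn''&=\fu\op\langle e-zm\rangle, & \fb''&=\fu\op\fz\op\langle e-zm,\,h+2zf\rangle,
\end{align*}
and $\cP=\fu\op\fz\op\langle e,h,zf\rangle=\fb''\op\langle m\rangle$. Modulo $\fb''$ we have $h\equiv 2m$ and $e\equiv zm$.

Thus $\fb'$ surjects onto $\cP/\fb''$. As $G$ is transitive on the first factor, the action map is surjective, with kernel $\fu\op\fz\op\langle 2e-zh\rangle$. Using $(h,h)=2(e,f)$, the orthogonal of this kernel is
$$\cM=\fu\op\langle e,m\rangle=\fn''\op\langle m\rangle,$$
which gives the last assertion. The assertion about pullbacks is the transpose of the fact that the two projections are $G$-equivariant.
\end{proof}

\subsection{Two Koszul complexes on $Y$}
For $0\leq i\leq n$ let $\fn_i\subset\fb_i$ be the bundles on $Y$ with fibers $\fn_{x_i}\subset\fb_{x_i}$. Note that $\fn_0=\fn\ot\cO_Y$ is trivial. For $1\leq i\leq n$ let $\cM_i\subset\cP_i\subset\fp_i$ be the pullbacks of $\cM\subset\cP\subset\fp$ by $Y\ra Y_{s_i}$. Then $\fn_{i-1}$ and $\fn_i$ are subbundles of $\cM_i$, and we may define
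$$
\delta:\bigoplus_{i=0}^n\fn_i\ra\bigoplus_{i=1}^n\cM_i,\qquad \delta(\xi)_i=\xi_{i-1}-\xi_i.
$$
The restrictions of $\delta$ to $\fn_1\op\cdots\op\fn_n$ and to $\fn_0\op\cdots\op\fn_{n-1}$ are triangular, so each is an isomorphism onto a subbundle of corank $n$.

\begin{proposition}\label{twokos}
Let $\psi:\pi^*\Omega^1_{\cB}\ra\Omega^1_Y(\log D)$ be the pullback of forms. There is a map $\phi:\fn\ot\cO_Y\ra T_{Y,D}$ such that $\cK_k(\phi)\simeq\cK_k(\psi)$ in $D^b({\rm Coh}\,Y)$ for all $k$.
\end{proposition}
\begin{proof}
We show that both complexes are quasi-isomorphic to $\cK_k(\delta)$.

Pulling back logarithmic forms from the $Y_{s_i}$ and adding them gives a map $u:\bigoplus\cM_i\ra\Omega^1_Y(\log D)$. It is surjective, because $\cM_i/\fn_{i-1}$ is the relative logarithmic cotangent bundle of the $i$-th step of the tower. Viewing $x_i$ as a map $Y\ra\cB$, and recalling that $x_0$ is constant, we get
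$$u\delta(\xi)=\sum_{i=1}^n(x_{i-1}^*\xi_{i-1}-x_i^*\xi_i)=-\psi(\xi_n).$$
Comparing ranks, the kernel of $u$ is $\delta(\fn_0\op\cdots\op\fn_{n-1})$. So $\cK_k(\psi)\simeq\cK_k(-\psi)\simeq\cK_k(\delta)$ by Lemma \ref{elimlem}.

Next, for $\eta$ in the fiber of $\fp_i$ at $(x_0,\ldots,x_n)$, let $v_i(\eta)$ be the tangent vector at $t=0$ to the curve
$$t\mapsto(x_0,\ldots,x_{i-1},\exp(t\eta)x_i,\ldots,\exp(t\eta)x_n),$$
which lies in $Y$. This defines $v_i:\fp_i\ra T_Y$. The vector field $v_i(\eta)$ is tangent to $D_j$ for all $j\neq i$, and it is also tangent to $D_i$ if $\eta$ is a section of $\cP_i$. Let $F_i\subset T_{Y,D}$ be the subbundle of logarithmic fields that do not move $x_0,\ldots,x_{i-1}$. Then $F_1=T_{Y,D}$, $F_{n+1}=0$ and $F_i/F_{i+1}=\cP_i/\fb_i$. The map $v_i$ sends $\cP_i$ into $F_i$ and induces the natural projection to $\cP_i/\fb_i$. By Lemma \ref{sl2lem}, $\cM_i$ surjects onto $F_i/F_{i+1}$, so
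$$v=\sum v_i:\bigoplus\cM_i\ra T_{Y,D}$$
is surjective.

Now $T_Y\subset\bigoplus_{j=1}^n\fg/\fb_j$, and the $j$-th component of $v(\eta)$ is the class of $\eta_1+\cdots+\eta_j$. Hence the $j$-th component of $v\delta(\xi)$ is the class of $\xi_0-\xi_j$, which is the class of $\xi_0$. Comparing ranks, the kernel of $v$ is $\delta(\fn_1\op\cdots\op\fn_n)$. The induced map $\phi:\fn_0\ra T_{Y,D}$ is the action of $\fn$ on $Y$, and $\cK_k(\phi)\simeq\cK_k(\delta)$ by Lemma \ref{elimlem}.
\end{proof}

\subsection{The Hodge module of the cell}
Let $j:BwB/B\ra\cB$ be the inclusion. It is an affine immersion, so $j_!\BQ^H[n]$ is a single mixed Hodge module. Let $(M,F)$ be the underlying filtered right $\mathcal D_{\cB}$-module.

\begin{lemma}\label{saitolem}
For all $k\geq 0$, $R\pi_*(\cK_k(\psi)\ot\omega_Y)\simeq{\rm gr}^F_{k-n}M$. In particular this complex is a sheaf in degree zero.
\end{lemma}
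\begin{proof}
We use two theorems of Saito. First, by \cite[Prop. 3.11]{Sai}, the filtered right $\mathcal D_Y$-module underlying the extension by zero of $\BQ^H_{Y\setminus D}[n]$ has a filtered resolution with $\Omega^{n-i}_{Y,D}\ot\mathcal D_Y$ in degree $-i$. On this term, $F_{k-n}$ is $\Omega^{n-i}_{Y,D}\ot F_{k-i}\mathcal D_Y$. Its direct image is therefore
$$R\pi_*(\Omega^{n+\bullet}_{Y,D}\ot\pi^*\mathcal D_{\cB}).$$
Second, by \cite[Thm. 2.14]{Sai}, the direct image of a mixed Hodge module by a projective map is a strict filtered complex, whose cohomology modules underlie the direct image Hodge modules. In our case the only one is $(M,F)$, in degree zero.

By strictness, ${\rm gr}^F_{k-n}M$ is the direct image of the complex with $\Omega^{n-i}_{Y,D}\ot\pi^*S^{k-i}T_{\cB}$ in degree $-i$, whose differential is multiplication by $\psi\in H^0(\Omega^1_Y(\log D)\ot\pi^*T_{\cB})$. Since $\Omega^{n-i}_{Y,D}=\La iT_{Y,D}\ot\omega_Y$, this complex is $\cK_k(\psi)\ot\omega_Y$.
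\end{proof}

For the global statement we need the vanishing theorem of Davis and Vilonen.

\begin{theorem}\cite{DV}\label{dvthm}
Let $(M,F)$ be the filtered right $\mathcal D_{\cB}$-module underlying a mixed Hodge module on $\cB$, and let $\lambda$ be a dominant weight. Then $H^i(\cB,F_kM\ot L_{\lambda+\rho})=0$ for all $i>0$ and all $k$.
\end{theorem}

In \cite{DV} this is stated for left modules over the twisted differential operators $\mathcal D_\lambda$, with $\lambda$ dominant and possibly singular, normalized so that $\mathcal D_\rho=\mathcal D_{\cB}$. The module $M\ot L_{\lambda+\rho}=(M\ot\omega_{\cB}^{-1})\ot L_{\lambda-\rho}$ is of this kind.

\begin{proof}[Proof of Proposition \ref{cellprop}]
By Proposition \ref{twokos}, Lemma \ref{saitolem} and \eqref{canon},
$$R\pi_*\big(\cK_k(\phi)\ot\cO_Y(-D)\ot\pi^*L_\lambda\big)\simeq{\rm gr}^F_{k-n}M\ot L_{\lambda+\rho}.$$
The right hand side is a sheaf. By Theorem \ref{dvthm}, applied to $F_{k-n}M$ and $F_{k-n-1}M$, it has no higher cohomology. The source of $\phi$ is a trivial bundle, so both assertions follow from Lemma \ref{koslem}.
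\end{proof}

\section{Case of $X=G/P$}
To reach the diagonal $q=p$ in parts (2) and (3) of Theorem \ref{schubthm}, we need it for the ambient flag variety. The following belongs to the circle of results in \cite{Br93,Br97}. We derive it from Broer's theorem \cite[Prop. 2.6]{Br93} that for $\lambda$ dominant, $H^0(T^*\cB,L_\lambda)$ is generated as a $\BC[\fg]$-module by its degree zero part $H^0(\cB,L_\lambda)$.

\begin{proposition}\label{diagprop}
If $L$ is ample on $G/P$, then $H^p(G/P,\Omega^p\ot L)=0$ for all $p\geq 1$.
\end{proposition}
\begin{proof}
Let $L_\lambda$ be the pullback of $L$ to $\cB$ and let $V=H^0(\cB,L_\lambda)$. We show that the group in question is a sum of copies of $V$, and then that $V$ does not occur in it.

Let $Z\subset\cB\times\fg$ be the total space of the bundle $\fb$. Its canonical bundle is trivial and $Z\ra\fg$ is proper and generically finite, so $H^i(Z,L_\lambda)=0$ for $i>0$ by \cite[Thm. 1-2-3]{KMM}. Let $N=H^0(Z,L_\lambda)$, graded by $N_k=H^0(\cB,S^k\fb^*\ot L_\lambda)$. After twisting by $L_\lambda$, the exact sequence
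$$0\ra\Omega^p_{\cB}\ra\La p\fg^*\ot\cO_{\cB}\ra\cdots\ra\fg^*\ot S^{p-1}\fb^*\ra S^p\fb^*\ra 0$$
is an acyclic resolution, so $H^p(\cB,\Omega^p\ot L_\lambda)=N_p/\fg^*N_{p-1}$.

The cotangent bundle $T^*\cB$ is the zero fiber of the smooth $G$-invariant map $Z\ra\ft$. The terms of its Koszul resolution, twisted by $L_\lambda$, are acyclic, so $N/\ft^*N=H^0(T^*\cB,L_\lambda)$. By Broer's theorem and Nakayama's lemma, $V$ generates $N$ over $\BC[\fg]\ot\BC[\ft]$. Thus $N/\fg^*N$ is a quotient of $V\ot\BC[\ft]$, which is a sum of copies of $V$. The pullback $H^p(G/P,\Omega^p\ot L)\ra H^p(\cB,\Omega^p\ot L_\lambda)$ is injective: up to a scalar, a left inverse is given by multiplying by a power of an ample class and integrating over the fibers. This proves the first claim.

The pullback of $\Omega^p_{G/P}\ot L$ to $\cB$ is filtered by the line bundles $L_{\lambda-\sigma}$, where $\sigma$ is a sum of $p$ distinct positive roots outside the Levi factor of $P$. By Bott's theorem, $V$ can occur in its cohomology only if $|\lambda+\rho-\sigma|=|\lambda+\rho|$ for some $\sigma$. Now $\rho-\sigma$ is a weight of the irreducible module of highest weight $\rho$, so $|\rho-\sigma|\leq|\rho|$. Also $(\lambda,\sigma)>0$, because $L$ is ample and $p\geq 1$. Therefore
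$$|\lambda+\rho-\sigma|^2=|\lambda|^2+2(\lambda,\rho)-2(\lambda,\sigma)+|\rho-\sigma|^2<|\lambda+\rho|^2,$$
which proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{schubthm}}\label{schubsect}
Write $W=G/P$ and let $(Y,D,\pi_P)$ be the model of a Schubert cell of $W$. By Proposition \ref{cellprop}, for every nef line bundle $L$ on $W$,
\begin{equation}\label{cellvan}
H^q(Y,\Omega^p_{Y,D}\ot\pi_P^*L)=0\quad\text{for }q>p.
\end{equation}
If $L$ is a sufficiently high power of an ample bundle, the left hand side is the space of sections of the globally generated sheaf $R^q\pi_{P*}\Omega^p_{Y,D}\ot L$. So we also have $R^q\pi_{P*}\Omega^p_{Y,D}=0$ for $q>p$.

\subsection*{Proof of (1)}
Lemma \ref{stratlem}, applied to the cells of $W\setminus X$, gives $\cH^q(\DB^p_{W,X})=0$ for $q>p$. Since $W$ is smooth, $X$ has property (V) by Lemma \ref{amblem}.

\subsection*{Proof of (2)}
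For $L$ nef, apply Lemma \ref{stratlem} and \eqref{cellvan} to the cells of $X$. Applied to the cells of $W\setminus X$, they show that the last term of the exact sequence
$$H^p(W,\Omega^p_W\ot L)\ra\BH^p(X,\DB^p_X\ot L)\ra\BH^{p+1}(W,\DB^p_{W,X}\ot L)$$
is zero. If $L$ is ample and $p\geq 1$, the first term is zero by Proposition \ref{diagprop}.

\subsection*{Proof of (3)}
Let $(Y,D,\pi_P)$ be a logarithmic model of a smooth locally closed set $O\subset W$. Let $r:\hat Y\ra Y$ be the total space of $\pi_P^*L^{-1}$, and let $\hat D$ be the union of $r^{-1}(D)$ and the zero section. With its natural map to the cone $\hat W$, the pair $(\hat Y,\hat D)$ is a logarithmic model of the punctured cone over $O$. We have $r_*\cO_{\hat Y}(-\hat D)=\bigoplus_{k\geq 1}\pi_P^*L^k(-D)$, and the relative logarithmic cotangent bundle of $r$ is trivial. This gives an exact sequence
\begin{equation}\label{coneseq}
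0\ra\bigoplus_{k\geq 1}\Omega^p_{Y,D}\ot\pi_P^*L^k\ra r_*\Omega^p_{\hat Y,\hat D}\ra\bigoplus_{k\geq 1}\Omega^{p-1}_{Y,D}\ot\pi_P^*L^k\ra 0.
\end{equation}
Since $\hat W$ is affine, the $q$-th direct image of $\Omega^p_{\hat Y,\hat D}$ on $\hat W$ is zero if and only if the middle term has no $H^q$.

First take $O=Y=W$ and $D=\emptyset$. By part (2) for $X=W$, the outer terms of \eqref{coneseq} have no $H^q$ for $q\geq\max(p,1)$. So $\cH^q(\DB^p_{\hat W,\{0\}})$, and hence $\cH^q(\DB^p_{\hat W})$, is zero in this range. The sheaf $\cH^0(\DB^0_{\hat W})$ is the structure sheaf of the seminormalization and $\hat W$ is normal, so $\hat W$ has property (V).

Next let $O$ run over the cells of $W\setminus X$. By \eqref{cellvan}, \eqref{coneseq} and Lemma \ref{stratlem}, $\cH^q(\DB^p_{\hat W,\hat X})=0$ for $q>p$. So $\hat X$ has property (V) by Lemma \ref{amblem}.\qed

\section{The $K$-theory of the coordinate rings}\label{ksect}
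Let $X={\rm Spec}\,R$ be an affine variety, and let $\cF(X)$ be the homotopy fiber of the map from algebraic $K$-theory $K(X)$ to homotopy invariant $K$-theory $KH(X)$. Corti\~nas, Haesemeyer and Weibel \cite[Thms. 1.6 and 2.2]{CHW} identify $\cF(X)$, up to a shift, with the fiber of the map from cyclic homology to its cdh-local version, and they compute the latter. The result is an exact sequence
\begin{equation}\label{chw}
HC_m(R/\BQ)\ra\bigoplus_{i\geq 0}\BH^{2i-m}_{\rm cdh}(X,\Omega^{\leq i}_{/\BQ})\ra\pi_m\cF(X)\ra HC_{m-1}(R/\BQ),
\end{equation}
where $\Omega^{\leq i}_{/\BQ}$ is the de Rham complex over $\BQ$, truncated after the $i$-forms.

\begin{proposition}\label{kprop}
If $\cH^q(\DB^p_X)=0$ for all $q>p$, then $K_m(R)\simeq KH_m(R)$ for all $m<0$. If $X$ has property {\rm (V)}, this also holds for $m=0$.
\end{proposition}
\begin{proof}
Computing with a smooth hyperresolution, $H^q_{\rm cdh}(X,\Omega^p_{/\BC})=\BH^q(X,\DB^p_X)$, see \cite{HJ}. As $X$ is affine, this is the space of sections of $\cH^q(\DB^p_X)$. On smooth varieties $\Omega^p_{/\BQ}$ has a natural filtration with quotients $\Omega^j_{\BC/\BQ}\ot_{\BC}\Omega^{p-j}_{/\BC}$, $0\leq j\leq p$. Hence $H^q_{\rm cdh}(X,\Omega^p_{/\BQ})=0$ for $q>p$, and under (V) for $q\geq\max(p,1)$.

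The $i$-th summand in \eqref{chw} is filtered by subquotients of the groups $H^q_{\rm cdh}(X,\Omega^p_{/\BQ})$ with $p\leq i$ and $q=2i-m-p$, so that $q\geq i-m$. If $m<0$, then $q>p$ and all the summands are zero. If $m=0$ and (V) holds, only the summand $i=0$ remains, and $HC_0(R/\BQ)=R$ maps isomorphically onto it. Cyclic homology is zero in negative degrees. So $\pi_m\cF(X)=0$ for all $m<0$, respectively all $m\leq 0$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kthm}]
We showed in \S\S\ref{sphsect} and \ref{schubsect} that the varieties in (1)--(3) have property (V). Any affine spherical variety satisfies the first hypothesis of Proposition \ref{kprop}. By the K\"unneth formula
\begin{equation}\label{kunneth}
\DB^p_{X\times X'}\simeq\bigoplus_{a+b=p}\DB^a_X\boxtimes\DB^b_{X'},
\end{equation}
both hypotheses pass from $X$ to $X\times\BA^r$. The theorem follows, because $KH$ is homotopy invariant and $KH(R)\simeq KH(R_0)$ for a positively graded ring \cite[\S IV.12]{Wei}.
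\end{proof}

We conclude with three examples. They use two known results. First, for a hypersurface $X$ in a smooth variety, the maps $\Omega^p_X\ra\DB^p_X$ are quasi-isomorphisms for $p=0,1$ if and only if the minimal exponent of $X$ is at least two \cite{MOPW,JKSY}. Second, if $\hat X$ is the cone over a projectively normal variety $X$, then for $q\geq 1$, by \cite{PoS},
\begin{equation}\label{coneformula}
H^0(\hat X,\cH^q(\DB^p_{\hat X}))\simeq\bigoplus_{k\geq 1}\Big(\BH^q(X,\DB^p_X(k))\op\BH^q(X,\DB^{p-1}_X(k))\Big).
\end{equation}

\begin{example}
Theorem \ref{schubthm}(1) is sharp for every $p\geq 2$. The Schubert divisor $X$ in the quadric $Q^{2p+1}$ is a tangent hyperplane section, and near its vertex it is the cone over $Q^{2p-1}$. By \cite[\S 4]{Snow}, $H^{p-1}(Q^{2p-1},\Omega^p(1))\neq 0$. So $\cH^{p-1}(\DB^p_X)\neq 0$ by \eqref{coneformula}.
\end{example}

\begin{example}
Theorem \ref{sphthm}(1) is sharp for every $p\geq 1$. The threefold $X=\{x^2+y^2+z^2=t^3\}\subset\BA^4$ is a spherical variety for $SO_3\times\BC^*$. It has rational singularities, and its minimal exponent is $\frac32+\frac13<2$, so $\Omega^1_X\ra\DB^1_X$ is not a quasi-isomorphism. The sheaf $\Omega^1_X$ is reflexive, because $X$ is a hypersurface which is smooth in codimension two, and $\cH^0(\DB^1_X)$ is torsion free \cite{HJ}. So these two sheaves agree and $\DB^1_X$ has higher cohomology. By Theorem \ref{sphthm} it lies in degree one. By \eqref{kunneth}, the product of $p$ copies of $X$ is then a spherical variety with $\cH^p(\DB^p)\neq 0$.
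\end{example}

\begin{example}
Quotients by reductive groups need not satisfy the vanishing for $q>p$. Let $T\subset(\BC^*)^6$ be the torus of elements with product one. The quotient of $(\BC^2)^6$ by $SL_2\times T$ is the cone $\hat S$ over the Segre cubic $S\subset\BP^4$ \cite[Ch. I]{DO}. The singularities of $S$ are nodes, which have minimal exponent two, so $\DB^1_S\simeq\Omega^1_S$. Consider the conormal sequence
$$0\ra\cO_S(-2)\ra\Omega^1_{\BP^4}(1)|_S\ra\Omega^1_S(1)\ra 0.$$
The first term is $\omega_S$. By the Euler sequence, the middle term has no $H^3$. Thus $H^2(S,\Omega^1_S(1))$ surjects onto $H^3(S,\omega_S)=\BC$, and $\cH^2(\DB^1_{\hat S})\neq 0$ by \eqref{coneformula}. The product of $p$ copies of $\hat S$ has $\cH^{2p}(\DB^p)\neq 0$, so for these quotients there is no bound on $q-p$.
\end{example}

\end{document}
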